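\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\K}{\mathfrak K}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Aut}{\operatorname{Aut}}
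\newcommand{\rc}{\mathrm{rc}}
\newcommand{\ghks}[1]{\Sigma_{#1}^{\scriptscriptstyle\mathrm{GHKS}}}
\newcommand{\Fghks}[1]{\sF_{#1}^{\scriptscriptstyle\mathrm{GHKS}}}
\newcommand{\Gbar}{\overline\Gamma{}^+}
\newcommand{\iv}[1]{\langle #1\rangle}
\newcommand{\pat}[1]{\mathsf{#1}}

\begin{document}

\title[The GHKS compactification is toroidal]{The GHKS compactification of the moduli space of K3 surfaces: toroidality in every degree and the fan in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semitoric fan which the Gross--Hacking--Keel--Siebert construction attaches to the moduli space of K3 surfaces of degree $2d$ is a toric fan for every $d$. This was known for $d=1$. In degree two we give inequalities for all maximal cones and show that a Coxeter chamber contains $18284$ of them, in $3104$ orbits. This corrects the numbers $31$ and $17$ stated by Hulek, Lehn and Liese.
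\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gross, Hacking, Keel and Siebert \cite{GHKS} proposed to compactify the moduli space of polarized K3 surfaces by means of the birational geometry of the mirror family. We study the version of their construction defined by Hulek, Lehn and Liese \cite{HLL}. We show that it is toroidal in every degree, and we determine its fan in degree two.

Let $\sF_{2d}$ be the moduli space of K3 surfaces of degree $2d$. Suppose for the moment that $d$ is square free, so that $\sF_{2d}$ has a single cusp of dimension zero. To this cusp belong the lattice
\[
M_{2d}=U\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle,
\]
the rational closure $C^\rc$ of its positive cone, and an arithmetic group $\Gbar_{2d}$. Looijenga's semitoric compactifications \cite{Loo03} are given by invariant decompositions of $C^\rc$ into cones which need only be locally polyhedral. If the cones are rational polyhedral and fall into finitely many orbits, we speak of a \emph{toric fan}, and the compactification is toroidal \cite{AMRT}. The decomposition into Coxeter chambers is toric only for $d=1$.

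The mirror family is a K3 surface $X$ over $\CC((t))$ whose effective nef cone is a Coxeter chamber $\K\subset C^\rc$. The central fibers of its Kulikov models have $d+2$ components. For each component $Y$, the nef cones of the models in which only $Y$ survives, the \emph{$Y$-cusp models}, form a subdivision $\Sigma_Y$ of $\K$. The \emph{GHKS fan} $\ghks{2d}$ consists of the Weyl group translates of the common refinement of the $\Sigma_Y$. By \cite{HLL} it is semitoric, and it is toric for $d=1$, where $\K$ itself is polyhedral. Our first result removes the restriction on $d$.

\begin{theorem}[See Theorem~\ref{thm toric} and Corollary~\ref{cor toroidal}]\label{intro toric}
For every $d\geq1$ the GHKS fan $\ghks{2d}$ is a toric fan. The compactification $\Fghks{2d}$ is therefore toroidal in every degree.
\end{theorem}

In degree two the subdivisions $\Sigma_Y$ have a simple description.

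\begin{theorem}[See Theorem~\ref{thm types}]\label{intro types}
Let $d=1$ and fix a component $Y$. There are explicit linear forms $H_1,\dots,H_{17}$ on $M_{2,\R}$ such that two general ample classes lie in the same maximal cone of $\Sigma_Y$ if and only if they have the same type in the following sense.
\begin{enumerate}
\item If all $H_k$ are positive, the type is the index $j$ for which $H_j$ is smallest.
\item Otherwise the indices with $H_k<0$ lie in one of the intervals $(p,q)=(3,6)$, $(6,12)$, $(12,15)$. The type is then the pair $\alpha\leq\beta$ of indices in $(p,q)$ which minimize $H_k/(k-p)$ and $H_k/(q-k)$, respectively.
\end{enumerate}
All types occur, so $\Sigma_Y$ has $17+3+15+3=38$ maximal cones.
\end{theorem}

From this we obtain the fan itself.

\begin{theorem}[See Theorem~\ref{thm count} and Corollary~\ref{cor projective}]\label{intro count}
A Coxeter chamber contains exactly $18284$ maximal cones of $\ghks2$. They form $3104$ orbits under the stabilizer $S_3\subset\Gbar_2$ of the chamber. The compactification $\Fghks2$ is projective.
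\end{theorem}

This contradicts \cite[Theorem~1.3]{HLL}, which asserts $31$ cones and $17$ orbits for the same fan. The main reason is that the three subdivisions $\Sigma_Y$ are permuted by $S_3$ but do not coincide. In addition, seven cones of each $\Sigma_Y$ are missing from the count in \cite{HLL}. Remark~\ref{rem comparison} gives the details. We do not settle whether $\Fghks{2d}$ is projective for $d>1$, and we do not discuss modular interpretations.

\subsection{Strategy of the proof and outline of the paper}
Section~\ref{sec fan} recalls the construction. In Section~\ref{sec toric} we reduce Theorem~\ref{intro toric} to the finiteness of the stabilizers of maximal cones. An automorphism of $X$ which is regular on a $Y_1$-cusp model and fixes a contracted component $Y_2$ preserves a polarization of a model of $Y_2$. On a $Y_2$-cusp model, however, $Y_2$ carries the whole Picard group of $X$. Automorphisms which are regular on both models can therefore only form a finite group of isometries.

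In Section~\ref{sec chamber} we encode ample classes in degree two as convex functions on $\Z$, and types as conditions on their supporting lines. Section~\ref{sec cuspidal} gives a criterion for recognizing the nef cone of a cusp model on a Kulikov model. It is applied to all $38$ types in Sections~\ref{sec P} and~\ref{sec T}. The resulting cones cover $\K$, so the list is complete, and no classification of Kulikov models is needed. In Section~\ref{sec count} we decide which triples of types occur simultaneously.

\subsection{Previous work}
The construction of the fan is due to \cite{GHKS}, which we quote through \cite{HLL}. We use the general theory of \cite[Sections~3--6]{HLL} as summarized in Proposition~\ref{prop facts}, but not the classification in the later sections, where most of our cusp models first appeared. The Kulikov models in degree two were enumerated by Hulek and Liese \cite{HL22}. Hulek and Lehn \cite{HL25} describe their cones of curves and the effect of flops on Picard groups; Section~\ref{sec modifications} and Lemma~\ref{lem nef} contain the special cases we need. The chamber $\K$ for $d=1$ is classical, see \cite{Sca87}, and our convex functions are close in spirit to the polygons of Alexeev, Engel and Thompson \cite{AET}. The passage from finite stabilizers to polyhedrality follows ideas of Looijenga \cite{Loo14}. The use of an invariant class of positive square is standard in the dynamics of surface maps, see \cite{DF01}.

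\subsection*{Notation and terminology}
We put $S=\operatorname{Spec}\CC[[t]]$ and write $\sY_c$ for the central fiber of $\sY\to S$. All threefolds over $S$ come with an identification of their generic fiber with $X$. Birational transforms of components and divisor classes keep their names. A \emph{general} class is one outside a suitable finite union of hyperplanes. For $a\in\R$ we put $a^+=\max(a,0)$.

\section{Cusp models and the GHKS fan}\label{sec fan}

Fix $d\geq1$ and write $M=M_{2d}$. The group $\Gbar_{2d}$ consists of the isometries of $M$ which preserve $C^\rc$ and act as $\pm1$ on $M^\vee/M$. It contains the Weyl group $W$ generated by the reflections in vectors of square $-2$.

We fix a \emph{model of the Dolgachev--Nikulin--Voisin (DNV) family} of degree $2d$. This is a projective, primitive, maximal Kulikov model $\sY\to S$ of type III whose generic fiber $X$ has Picard lattice $M$; see \cite{FS86} and \cite[Section~2]{HL22} for the construction. Its central fiber has components $Y_1,\dots,Y_{d+2}$. \emph{Maximality} means that $\Pic(\sY)=\Pic(\sY_c)$ is the group of all tuples of classes on the normalized components whose degrees agree along the double curves. The cone $\K=\Nef(X)\cap C^\rc$ is a fundamental domain for $W$, and $\Gbar_{2d}=W\rtimes P$, where $P$ is the stabilizer of $\K$.

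\begin{definition}
Let $Y$ be a component of $\sY_c$. A \emph{$Y$-cusp model} is a normal $\Q$-factorial scheme $\sY'$, flat and projective over $S$ with generic fiber $X$, whose central fiber is the birational transform of $Y$.
\end{definition}

These are the rational cusp models of \cite[Definition~5.1]{HLL}. Restriction identifies $\Pic(\sY')_\R$ with $M_\R$, and we put $\Nef^e(\sY')=\Nef(\sY')\cap\K$. We need the following known facts.

\begin{proposition}\label{prop facts}
Let $Y$ be a component of $\sY_c$.
\begin{enumerate}
\item Every $Y$-cusp model receives a birational morphism from a model of the DNV family obtained from $\sY$ by flops.
\item The cones $\Nef^e(\sY')$ of the $Y$-cusp models cover $\K$, and any two meet in a common face. They cut every rational polyhedral cone in $\K$ into finitely many rational polyhedral cones.
\item Every element of $P$ is induced by an automorphism of $X$.
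\item There is a rational polyhedral cone $\Pi\subset\K$ with $P\cdot\Pi=\K$.
\end{enumerate}
\end{proposition}

For (1) see \cite[Lemma~3.13, Corollary~4.2]{HLL}. For (2) see \cite[Proposition~5.4, Lemmas~6.2 and~6.3]{HLL}, which rest on \cite[Theorems~3 and~4]{Kaw11}. Part (3) is \cite[Proposition~6.5]{HLL}, and (4) is Sterk's theorem \cite{Ste85}. The proofs do not use that $d$ is square free. That standing assumption of \cite{HLL} serves to make the cusp unique.

\begin{definition}[{\cite[Definitions~6.1, 6.16, 6.19]{HLL}}]
Let $\Sigma_Y$ consist of the cones $\Nef^e(\sY')$ of all $Y$-cusp models and their faces. The \emph{GHKS fan} is
\[
\ghks{2d}=\{w(\sigma_1\cap\dots\cap\sigma_{d+2})\mid w\in W,\ \sigma_i\in\Sigma_{Y_i}\}.
\]
Its cones with non-empty interior are called \emph{maximal}.
\end{definition}

Since $\sY$ is a minimal model, every $\varphi\in\Aut(X)$ acts on it as an isomorphism in codimension one. Thus $\varphi$ permutes the components and carries $\Sigma_Y$ to $\Sigma_{\varphi(Y)}$. It follows that $\ghks{2d}$ is invariant under $\Gbar_{2d}$.

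\section{The fan is toric}\label{sec toric}

In this section $d$ is arbitrary. The key point is that two components suffice to make stabilizers finite.

\begin{proposition}\label{prop finite}
For $i=1,2$ let $\sY_i'$ be a $Y_i$-cusp model. Let $G_0$ be the group of automorphisms of $X$ which fix every component of $\sY_c$ and preserve both $\Nef^e(\sY'_1)$ and $\Nef^e(\sY'_2)$. Then $G_0$ has finite image in $\mathrm O(M)$.
\end{proposition}

\begin{proof}
An element $\varphi\in G_0$ acts on $\sY'_i$ as an isomorphism in codimension one and preserves the ample cone. Hence it is an automorphism of $\sY'_i$.

Choose a model $\sX$ of the DNV family with a morphism $\pi\colon\sX\to\sY_1'$. Let $A$ and $B$ be ample divisors on $\sY_1'$ and $\sX$. As $\sY'_1$ is $\Q$-factorial, we can form $E=B-\pi^*\pi_*B$. This $\Q$-divisor is $\pi$-ample and supported on $\sX_c$, so it is fixed by $\varphi$. Therefore
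\[
\varphi^*(m\pi^*A+E)=m\pi^*\varphi^*A+E .
\]
For large $m$, both $m\pi^*A+E$ and the right-hand side are ample. So $\varphi$ is an automorphism of $\sX$ as well.

Let $Z$ be the normalization of $Y_2\subset\sX$. Fix $m$ such that $m\pi^*A+E$ is ample, and let $h$ be the numerical class of its pullback to $Z$. The image of $Z$ in $\sY_1'$ is a point or an irreducible curve. It is preserved by $G_0$, so in the second case $A$ and $\varphi^*A$ have the same degree on it. In both cases $h$ is invariant under $G_0$.

Let $\widetilde Z$ be the minimal resolution of the normalized graph of the birational map $Z\dashrightarrow(\sY'_2)_c$. The group $G_0$ acts on $\widetilde Z$ and fixes the pullback of $h$, which has positive square. By the Hodge index theorem it acts on $\NS(\widetilde Z)$ through a finite group. Finally, $(\sY'_2)_c$ is irreducible of multiplicity one. Hence the equivariant map
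\[
M_\Q=\Pic(\sY'_2)_\Q\longrightarrow\NS(\widetilde Z)_\Q
\]
preserves intersection numbers and is injective.
\end{proof}

\begin{theorem}\label{thm toric}
The cones of $\ghks{2d}$ are rational polyhedral and form finitely many orbits under $\Gbar_{2d}$.
\end{theorem}

\begin{proof}
It suffices to consider cones in $\K$. Let $G\subset P$ be the subgroup induced by automorphisms which fix every component. It has finite index. After enlarging $\Pi$ we may therefore assume that $G\cdot\Pi=\K$; in particular $\Pi$ has non-empty interior. By Proposition~\ref{prop facts}(2), the GHKS fan cuts $\Pi$ into finitely many rational polyhedral cones. Those of full dimension already cover $\Pi$, so $\Pi$ is covered by finitely many maximal cones $\sigma^1,\dots,\sigma^n$. A maximal cone whose interior meets $\Pi$ is one of these. Hence the maximal cones cover $\K$ and form finitely many orbits.

Let $\sigma=\bigcap\sigma_i$ be maximal. It determines the $\sigma_i$, so its stabilizer in $G$ is finite by Proposition~\ref{prop finite}. Let $T$ be the set of $\varphi\in G$ such that $\varphi\Pi$ meets the interior of $\sigma$. For $\varphi\in T$ we have $\varphi^{-1}\sigma\in\{\sigma^1,\dots,\sigma^n\}$. Thus $T$ is a finite union of cosets of the stabilizer, and so it is finite. The closed set $\bigcup_{\varphi\in T}\varphi\Pi$ contains the interior of $\sigma$, hence $\sigma$. Consequently the convex cone $\sigma$ is the union of finitely many rational polyhedral cones $\sigma\cap\varphi\Pi$. It is therefore rational polyhedral.

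Now let $\tau=\bigcap\tau_i$ be any cone, and choose a maximal cone $\sigma=\bigcap\sigma_i$ containing a point of the relative interior of $\tau$. The common face $\tau_i\cap\sigma_i$ of $\tau_i$ and $\sigma_i$ contains this point, hence all of $\tau$. So $\tau=\bigcap(\tau_i\cap\sigma_i)$ is a face of $\sigma$.
\end{proof}

\begin{corollary}\label{cor toroidal}
For every $d\geq1$ the GHKS fans define a toroidal compactification $\Fghks{2d}$ of $\sF_{2d}$. For square free $d$ it is the compactification of \cite{HLL}.
\end{corollary}

\begin{proof}
A toroidal compactification of $\sF_{2d}$ is given by an invariant toric fan at each cusp of dimension zero, with no further compatibility condition. The hyperbolic lattice of such a cusp has discriminant form $I^\perp/I$, where $I\subset\Z/2d$ is isotropic of some order $k$ with $k^2\mid d$, see \cite[Section~4]{Sca87}. It is therefore isomorphic to $M_{2d/k^2}$ by \cite[Corollary~1.13.3]{Nik79}. The stabilizer of the cusp acts on the positive cone through a subgroup of finite index of $\Gbar_{2d/k^2}$. We may thus use $\ghks{2d/k^2}$ at this cusp.
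\end{proof}

\section{The Coxeter chamber in degree two}\label{sec chamber}

From now on $d=1$, and indices of components are read modulo $3$. In this case $\K=\Nef(X)$ and $P\cong S_3$.

\subsection{The symmetric model}
Take two sections $D_-,D_+$ of square $2$ on $\FF_2$ which meet in two distinct points, and a fiber $C_0$ avoiding these points. For $m,n\geq1$, blow up $m$ times at $C_0\cap D_-$ and $n$ times at $C_0\cap D_+$, always on the strict transform of $D_\pm$. Call the result $V(m,n)$. Its only reducible fiber is a reduced \emph{chain} $C_{-m},\dots,C_n$ with self-intersections $-1,-2,\dots,-2,-1$. The \emph{ends} $e_-=C_{-m}$ and $e_+=C_n$ meet $D_-$ and $D_+$. The section $s$ of square $-2$ meets $C_0$ and is disjoint from $D_\pm$.

For $\sY$ we take the model $\sY_{\mathscr P}$ of \cite[Example~4.3]{HLL}. Its components are three copies of $V(3,3)$, with $D_+\subset Y_i$ glued to $D_-\subset Y_{i+1}$; see \cite[Section~2]{HL25}. We define classes $s_i$ for $i\in\Z/3$ and $r_k$ for $k\in\Z/18$ as follows. The class $s_i$ is the curve $s\subset Y_{i+1}$. For $|k|\leq2$, the class $r_{6i+k}$ is the curve $C_k\subset Y_{i+1}$. The class $r_{6i+3}$ is the sum of $e_+\subset Y_{i+1}$ and $e_-\subset Y_{i+2}$.

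By maximality these classes lie in $\Pic(\sY)$. They restrict to roots of $M$, which are effective because they have positive degree against an ample class. The $r_k$ form a cycle of length $18$, and $s_i$ is attached to $r_{6i}$. The class $F=\sum r_k$ is nef, being a fiber on each component. Put $\Theta=s_0+s_1+s_2+2F$. Since $\Theta\cdot F=3$, the classes $\Theta,r_0,\dots,r_{17}$ form a basis of $M_\R$.

\subsection{Convex functions}
For $i\in\Z$ consider the line $\lambda_i(k)=ik-3i(i+1)$. Thus
\[
\lambda_{-1}=-k,\qquad\lambda_0=0,\qquad\lambda_1=k-6,\qquad\lambda_2=2k-18 .
\]
The function $\Lambda=\max_i\lambda_i$ equals $\lambda_i$ on $[6i,6i+6]$. To $L=\mu\Theta+\sum u_kr_k$ we attach the function $g(k)=u_k+\mu\Lambda(k)$ on $\Z$. Then
\[
L\cdot r_k=g(k-1)-2g(k)+g(k+1),\qquad L\cdot s_i=u_{6i},\qquad L\cdot F=3\mu .
\]
The class
\[
s_0'=(r_1+2r_2+\dots+6r_6+4r_7+2r_8+3s_1)-s_0
\]
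is a root, since the bracket is the isotropic vector of an $\widetilde E_8$-configuration orthogonal to $s_0$. It is effective because $s_0'\cdot F=2$, and $L\cdot s_0'=2(u_9+3\mu)$. Shifting indices gives two more effective roots $s_1',s_2'$.

Let $\K'\supset\K$ be the cone on which these $24$ roots are non-negative. It is known that $\K'=\K$, see \cite[Section~4]{AET}, and this will also follow from our arguments. Interior points of $\K'$ have $\mu>0$, and we scale them so that $\mu=1$. They then correspond to the strictly convex functions $g\colon\Z\to\R$ with
\begin{equation}\label{eq periodic}
g(k+18)=g(k)+3k+18
\end{equation}
whose graph passes strictly above all \emph{marked points}
\[
A_i=\lambda_{i-1}\cap\lambda_i=(6i,\Lambda(6i)),\qquad B_i=\lambda_{i-1}\cap\lambda_{i+1}=(6i+3,\Lambda(6i+3)-3).
\]
We call such functions \emph{admissible}. The line $\lambda_i$ carries four marked points, over $6i-3$, $6i$, $6i+6$ and $6i+9$.

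The group $P$ is the symmetry group of this configuration of roots. It is generated by $r_k\mapsto r_{k+6}$ and $r_k\mapsto r_{6-k}$. These send $g(k)$ to $g(k-6)+k-6$ and to $g(6-k)$. They permute the lines $\lambda_i$ and the components $Y_i$ alike, by $i\mapsto i+1$ and $i\mapsto-i$.

\begin{definition}\label{def type}
A line $l$ \emph{touches} $g$ at $k\in\Z$ if $l(k)=g(k)$ and $l<g$ at all other integers.
\begin{enumerate}
\item We say that $g$ has the \emph{regular type $j$ at $i$} if $\lambda_i+h$ touches $g$ at $j$ for some $h>0$.
\item Let $p<q$ be the abscissae of two consecutive marked points on $\lambda_i$, and let $p<\alpha\leq\beta<q$. We say that $g$ has \emph{type $(\alpha,\beta)$ at $i$} if a line of slope $<i$ through the first point touches $g$ at $\alpha$, and a line of slope $>i$ through the second touches $g$ at $\beta$. This is a \emph{middle type} if $(p,q)=(6i,6i+6)$, and a \emph{side type} otherwise.
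\end{enumerate}
\end{definition}

Having a given type is an open condition on admissible functions. The type at $i+3$ is the type at $i$ shifted by $18$. To describe the types at $i=1$ we use the linear forms
\[
H_k=g(k)-\mu\lambda_1(k).
\]
The reflection in $P$ which fixes $Y_1$ exchanges $H_k$ and $H_{18-k}$.

\begin{lemma}\label{lem types}
A general admissible function has exactly one type at $1$, and it is given by the rule in Theorem~\ref{intro types}. Moreover, on each of the three intervals $(p,q)$, the sequences $H_k/(k-p)$ and $H_k/(q-k)$ decrease up to their minimum and increase afterwards.
\end{lemma}

\begin{proof}
The sequence $H$ is strictly convex, and $H_{k+18}=H_k+3k$. Admissibility gives
\begin{equation}\label{eq H}
H_0=H_{18}>6,\qquad H_3,H_6,H_{12},H_{15}>0,\qquad H_9>-3 .
\end{equation}
So the minimum of $H$ is attained in $[1,17]$, and $H_k>H_0$ outside $[0,18]$. From $H_1=H_{19}-3>H_0-3$ and convexity we get $H_1,H_2>0$. By symmetry $H_{16},H_{17}>0$. The indices with $H_k<0$ are consecutive, so they lie in one interval $(p,q)$.

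If there are no such indices, $g$ has a regular type. Otherwise the lines through $(p,0)$ and $(q,0)$ which touch $H$ between $p$ and $q$ do so at the minima $\alpha$ and $\beta$ of the two sequences. Their slopes are negative and positive, respectively, so $\alpha\leq\beta$.

The first sequence increases from $k$ to $k+1$ if and only if $\phi_k=(k-p)H_{k+1}-(k+1-p)H_k$ is positive. We have $\phi_k-\phi_{k-1}=(k-p)(H_{k-1}-2H_k+H_{k+1})>0$, which proves the last claim for this sequence. The second is treated in the same way.
\end{proof}

For integers $a,b$ we let $\iv{a,b}$ be the open interval $(a,b)\subset\R$ if $a<b$, the point $\{a\}$ if $a=b$, and the empty set if $a>b$.

\begin{lemma}\label{lem interpolation}
Let $(l_n)_{n\in\Z}$ be lines with strictly increasing slopes, and let $k_n\in\Z$. Assume that, for some $m\geq1$, the map $(k,v)\mapsto(k+18,v+3k+18)$ sends each $l_n$ to $l_{n+m}$, and that $k_{n+m}=k_n+18$.
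\begin{enumerate}
\item There is a strictly convex $g$ satisfying \eqref{eq periodic} and touched by each $l_n$ at $k_n$ if and only if, for all $n$, the lines $l_n$ and $l_{n+1}$ meet over a point of $\iv{k_n,k_{n+1}}$.
\item Such a function is admissible if, for at least two residues $i$ modulo $3$, the $l_n$ include touching lines as in Definition~\ref{def type}.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the points $(k_n,l_n(k_n))$. The condition in (1) says that two consecutive points either coincide, or satisfy $k_n<k_{n+1}$ and span a chord whose slope is strictly between those of $l_n$ and $l_{n+1}$. This is clearly necessary. If it holds, we obtain $g$ by bending the chords slightly into strictly convex arcs, periodically in $n$.

In (2), each marked point on $\lambda_i$ lies strictly below one of the given touching lines, or lies on it away from the point of contact. So it is strictly below the graph. Every marked point lies on two lines $\lambda_i$ whose indices differ modulo $3$, so all marked points are covered.
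\end{proof}

For any type $(\alpha,\beta)$ at $i$ there are lines through the two marked points which meet below $\lambda_i$ over a point of $\iv{\alpha,\beta}$ and are as close to $\lambda_i$ as we like. We call them a \emph{small pair} of this type.

\begin{lemma}\label{lem occur}
\begin{enumerate}
\item Regular types $j_0,j_1,j_2$ at $0,1,2$ occur together if and only if $j_0\leq j_1\leq j_2\leq j_0+18$ and $18<j_0+j_1+j_2<36$.
\item Any three middle types at $0,1,2$ occur together.
\item Any side type in $(0,3)$ at $-1$ and any side type in $(3,6)$ at $1$ occur together.
\end{enumerate}
In particular, all $38$ types at $1$ occur.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem interpolation}. The lines $\lambda_i+h_i$ and $\lambda_{i+1}+h_{i+1}$ meet over $z_i=6(i+1)+h_i-h_{i+1}$. As the $h_i=h_{i+3}>0$ vary, $(z_0,z_1,z_2)$ runs through all triples with sum $36$. If the three sets $\iv{j_0,j_1}$, $\iv{j_1,j_2}$, $\iv{j_2,j_0+18}$ are non-empty, their sum is the open interval of length $18$ starting at $j_0+j_1+j_2$. This gives (1).

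For (2) and (3) take small pairs. In (2), adjacent lines of different pairs meet at the points $A_i$. In (3) they meet at $B_0$ and near $A_2$, up to periodicity. The last claim follows from (2), from (3) and its images under $P$, and from (1) applied to $(0,j,18)$.
\end{proof}

For a type $\tau$ at $i$, let $\sigma_i(\tau)\subset\K'$ be the closure of the cone of classes of this type.

\begin{theorem}\label{thm types}
The maximal cones of $\Sigma_{Y_i}$ are the $38$ cones $\sigma_i(\tau)$.
\end{theorem}

By symmetry we may assume that $i=1$. The proof occupies the next three sections.

\section{Cuspidal cones}\label{sec cuspidal}

We will find the nef cones of cusp models on Kulikov models obtained from $\sY$ by explicit flops.

\subsection{Elementary modifications}\label{sec modifications}
An elementary modification of type I flops a $(-1)$-curve on a component which is not a double curve. The curve is contracted, and the neighboring component is blown up at the point where the curve met it. A modification of type II flops a double curve of square $-1$ on both sides. It is contracted on both sides, and the third branch is blown up at each of its two triple points. See \cite{FM83}. By \cite{Art70} the result is a regular algebraic space, proper over $S$. We will not need it to be projective.

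Suppose that a class $N$ has degree $\epsilon$ on the flopped curve. Then its transform has degree $-\epsilon$ on the new curve. On a component, the degree of a curve changes by $\epsilon$ for each intersection with the contracted curve and for each passage through a center of blow-up.

Elementary modifications preserve maximality, since a flop changes neither $\Pic$ nor $H^2$ of the total space. Consider a class on a normalized component which is orthogonal to all curves of the boundary cycle $D$, and extend it by zero to the other components. The obstruction to gluing it is its restriction to $D$, see \cite[Section~3]{FS86}. By maximality this restriction is trivial. Applying this to the difference of two exceptional classes gives the following rule.
\begin{quote}
If a modification of type I blows up a point on a boundary curve which already meets an interior $(-1)$-curve $e$, then this point lies on $e$.
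\end{quote}
In particular, flopping a curve across $D_+$ into $V(m,n)$ produces $V(m,n+1)$. The same holds for the blow-up $\widetilde V(m,n)$ of $V(m,n)$ at the two points of $D_-\cap D_+$. On $\widetilde V(m,n)$ we write $E_1,E_2$ for the two new exceptional curves, and $G_1,G_2$ for the strict transforms of the fibers through the two points.

\begin{lemma}\label{lem nef}
A real class $N$ on $V(m,n)$ is nef if and only if it is non-negative on $s$, $D_\pm$ and all $C_k$. A class $N$ on $\widetilde V(m,n)$ with $N\cdot E_1=N\cdot E_2$ is nef if and only if it is non-negative on these curves and on $E_1,E_2,G_1,G_2$.
\end{lemma}

\begin{proof}
Write $N=as+\sum c_kC_k+b(G_1+G_2)$, omitting the last term on $V(m,n)$. Assume the inequalities. Then $a=N\cdot\sum C_k$, $b=N\cdot E_1$ and $c_n=N\cdot D_+$ are non-negative. For $1\leq k\leq n$ we have $c_{k-1}-c_k=N\cdot(C_k+\dots+C_n)\geq0$. Hence $c_k\geq0$ for $k\geq0$, and likewise for $k\leq0$. So $N$ is an effective combination of curves on which it is non-negative, and it is nef.
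\end{proof}

The next lemma is a simple instance of the uniqueness argument via the Hodge index theorem in \cite{YZ17}.

\begin{lemma}\label{lem criterion}
Let $\sX$ be obtained from $\sY$ by elementary modifications. Let $N\colon M_\Q\to\Pic(\sX)_\Q$ be linear, with $N(L)|_X=L$ and $N(L)^2\cdot Y_2=N(L)^2\cdot Y_3=0$ for all $L$. If
\[
\sigma=\{L\in M_\R\mid N(L)\text{ is nef on }\sX_c\}
\]
has non-empty interior, then it is the nef cone of a $Y_1$-cusp model.
\end{lemma}

\begin{proof}
Specializing curves shows that $\sigma\subset\K$. So there is a $Y_1$-cusp model $\sY'$ whose ample cone meets the interior of $\sigma$. Let $L$ be a rational class in this intersection. Choose a projective common resolution $\pi\colon\mathcal W\to\sX$, $\pi'\colon\mathcal W\to\sY'$ with generic fiber $X$, on which the transform $Z$ of $Y_1$ is smooth.

The class $\pi'^*L-\pi^*N(L)$ is represented by a $\Q$-divisor $E$ supported on $\mathcal W_c$. Subtracting a multiple of $\mathcal W_c$, we may assume that $E$ does not contain $Z$. Then $E$ is $\pi'$-exceptional and $-E$ is $\pi'$-nef. By the negativity lemma \cite[Lemma~3.39]{KM98}, $E$ is effective and its support is a union of fibers of $\pi'$. Every fiber over $\sY'_c$ meets $Z$. So if $E\neq0$, then $E|_Z$ is effective and non-zero.

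The classes $A=\pi'^*L|_Z$ and $B=\pi^*N(L)|_Z$ are nef, and the hypothesis gives $A^2=B^2=L^2>0$. Thus $(A+B)\cdot E|_Z=0$, which forces $A\cdot E|_Z=B\cdot E|_Z=0$. Then $(E|_Z)^2=0$ as well, and $E|_Z$ is numerically trivial by the Hodge index theorem. Hence $E=0$.

We have shown that $\pi'^*L=\pi^*N(L)$ for all rational $L$ in an open set. By linearity this holds for all $L$, and so $\sigma=\Nef(\sY')$.
\end{proof}

\section{Models with dual intersection complex \texorpdfstring{$\mathscr P$}{P}}\label{sec P}

In this section we use only modifications of type I. We write $D_{ab}$ for $Y_a\cap Y_b$, viewed as a curve on $Y_a$.

\begin{construction}\label{con Xj}
Lift $L=\mu\Theta+\sum u_kr_k$ to
\[
N_0=\mu\Theta+\sum u_kr_k-\mu Y_1\in\Pic(\sY)_\R .
\]
Give $D_{12},D_{23},D_{31}$ the labels $3,9,15$. The class $\Theta$ has degree $2$ on each of them, and $Y_1$ has degrees $-1,2,-1$. It follows that, if $D_{i,i+1}$ has label $k$, then $N_0$ has degree $H_k$ on it. In the same way, the adjacent ends of the chains in $Y_i$ and $Y_{i+1}$ have degrees $H_{k-1}-H_k$ and $H_{k+1}-H_k$.

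Flop the second of these ends and replace the label by $k+1$, or flop the first and replace it by $k-1$. By Section~\ref{sec modifications} the same formulas hold afterwards, and the inner curves of the chains still have degrees of the form $L\cdot r_l$. The only exception occurs when a chain shrinks to a single curve. That curve has degree $0$ and is a fiber of a Hirzebruch surface.

Let $1\leq j\leq17$. We move all three labels to $j$, in the order $D_{31},D_{23},D_{12}$ if $j\geq9$, and in the opposite order otherwise. Call the result $\sX_j$. In it $Y_1=V(18-j,j)$ with $D_+=D_{12}$ and $D_-=D_{13}$. The components $Y_2$ and $Y_3$ are Hirzebruch surfaces with fibers $f_2$ and $f_3$, and their double curves are sections. We have
\[
D_{12}^2=2-j,\qquad D_{23}^2=8-j,\qquad D_{31}^2=14-j,\qquad D_{ab}^2+D_{ba}^2=-2 .
\]
For linear forms $x,y$ in $L$ put $N=N_0-xY_2-yY_3$. From now on $e_\pm$ denote the ends of the chain in $Y_1$. The degrees of $N$ on $\sX_j$ are
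\begin{equation}\label{eq degrees}
\begin{aligned}
e_+&\colon\ H_{j-1}-H_j-x,&\qquad D_{12}&\colon\ H_j+(j-2)x-2y,\\
e_-&\colon\ H_{j+1}-H_j-y,& D_{13}&\colon\ H_j-2x+(16-j)y,\\
f_2&\colon\ 2x-y,& D_{23}&\colon\ H_j+(10-j)x+(j-8)y,\\
f_3&\colon\ 2y-x,& s&\colon\ u_0 .
\end{aligned}
\end{equation}
\end{construction}

\begin{proposition}\label{prop P}
Let $\tau$ be one of the $29$ types at $1$ which are not of the form $(\alpha,\beta)$ with $\alpha\leq9\leq\beta$. Then $\sigma_1(\tau)$ is the nef cone of a $Y_1$-cusp model.
\end{proposition}

\begin{proof}
For the regular type $j$ we use $\sX_j$ and $x=y=0$. Up to $k\mapsto18-k$, six types remain. For these we start from $\sX_j$ with $j\in\{4,5,7,8\}$. Name the double curves of $Y_2$ by $(D',D'')=(D_{21},D_{23})$ if $j=4,5$, and by $(D',D'')=(D_{23},D_{21})$ if $j=7,8$. Determine $x,y$ by $N\cdot f_3=N\cdot D'=0$. This gives $x=2y$ and
\[
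y=-\tfrac12H_4,\quad-\tfrac14H_5,\quad-\tfrac15H_7,\quad-\tfrac14H_8\qquad\text{for }j=4,5,7,8 .
\]

We can \emph{transport} a $(-1)$-curve of degree $\epsilon$ between $Y_1$ and $Y_2$ through $D''$, in either direction. For $j=7,8$ this is a single flop. For $j=4,5$ we flop the curve into $Y_3$, and then flop the strict transform of the fiber through the center out on the other side. This second curve again has degree $\epsilon$, because $N\cdot f_3=0$. Each double curve which is crossed gains $\epsilon$ in degree, and $Y_3$ remains a Hirzebruch surface whose fibers have degree $0$.

\emph{Types $(4,4)$ and $(8,8)$.} We use $\sX_4$ and $\sX_8$. Here $D'^2=0$, so $Y_2=\PP^1\times\PP^1$, and $N$ has degree $0$ on the ruling $|D'|$.

\emph{Types $(4,5)$ and $(7,8)$.} In $\sX_4$ transport $e_-$ to $Y_2$, and in $\sX_8$ transport $e_+$ to $Y_2$. The degree of this curve is $\epsilon=H_5-\frac12H_4$, respectively $H_7-\frac12H_8$. The member of $|D'|$ through the center becomes a $(-1)$-curve of degree $\epsilon$ meeting $D''$. Transport it back to $Y_1$. Then $Y_2$ is again a Hirzebruch surface with a ruling of degree $0$. The new end in $Y_1$ has degree $-\epsilon$. Its neighbor has degree $L\cdot r_5+2\epsilon$, respectively $L\cdot r_7+2\epsilon$, which equals $H_6$ in both cases.

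\emph{Types $(5,5)$ and $(7,7)$.} In $\sX_5$ and $\sX_7$ we have $D'^2=1$, so $Y_2=\FF_1$. Its negative section has class $D'-f_2$ and meets $D''$. Its degree is $\epsilon=\frac34H_5$, respectively $\frac35H_7$. Transport it to $Y_1$. Then $Y_2=\PP^2$ and $N|_{Y_2}=0$. The new end in $Y_1$ has degree $-\epsilon$, and its neighbor has degree $H_6$.

By \eqref{eq degrees}, the degrees on the resulting models are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
\tau&e_+&e_-&D_{12}&D_{13}&D_{23}\\\hline
j&H_{j-1}-H_j&H_{j+1}-H_j&H_j&H_j&H_j\\
(4,4)&H_3&H_5-\frac12H_4&0&-3H_4&-3H_4\\
(4,5)&H_3&\frac12H_4-H_5&0&2H_5-4H_4&2H_5-4H_4\\
(5,5)&H_4-\frac12H_5&-\frac34H_5&0&0&0\\
(7,7)&-\frac35H_7&H_8-\frac45H_7&0&0&0\\
(7,8)&\frac12H_8-H_7&H_9-\frac34H_8&2H_7-\frac52H_8&0&0\\
(8,8)&H_7-\frac12H_8&H_9-\frac34H_8&-\frac32H_8&0&0
\end{array}
\]
In each case $N|_{Y_2}$ and $N|_{Y_3}$ are zero or multiples of a ruling. So they have square zero, and they are nef as soon as they are non-negative on the double curves.

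Let $L$ be a general point of $\K'$. Then $N$ is positive on $s$ and on the inner curves of the chain in $Y_1$. By Lemma~\ref{lem nef}, $N$ is nef if and only if the five entries of the row are non-negative. By Lemma~\ref{lem types} this says exactly that $L$ has type $\tau$. For example, the row $(7,8)$ gives $5H_8\leq4H_7\leq2H_8$, hence $H_8<0$, and its three inequalities then say that $\alpha=7$, $\beta\leq8$ and $\beta\geq8$.

The cone $\sigma$ of Lemma~\ref{lem criterion} is closed, convex and contained in $\K\subset\K'$. It has non-empty interior by Lemma~\ref{lem occur}. Hence it equals $\sigma_1(\tau)$, and Lemma~\ref{lem criterion} applies.
\end{proof}

\section{Models with dual intersection complex \texorpdfstring{$\mathscr T$}{T}}\label{sec T}

The remaining nine types require a modification of type II.

\begin{proposition}\label{prop T}
For $\alpha\in\{7,8,9\}$ and $\beta\in\{9,10,11\}$, the cone $\sigma_1(\alpha,\beta)$ is the nef cone of a $Y_1$-cusp model.
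\end{proposition}

\begin{proof}
In $\sX_9$ we have $D_{23}^2=D_{32}^2=-1$, and $N$ has degree $\omega=H_9+x+y$ on this curve. Flop it. Then $Y_2$ and $Y_3$ become disjoint planes, each bounded by a nodal cubic, and the normalization of $Y_1$ becomes $\widetilde V(9,9)$. A line in $Y_2$ has degree $2x-y+\omega=H_9+3x$. The curves $E_i$ have degree $-\omega$. A fiber of $\widetilde V(9,9)$ has degree $3\mu-x-y$, so the $G_i$ have degree $3\mu+H_9$.

We now choose $x$ and modify along $D_{12}$, depending on $\alpha$.
\begin{itemize}
\item For $\alpha=9$ we make no modification and put $x=-\frac13H_9$. Then $N|_{Y_2}=0$.
\item For $\alpha=8$ we flop $e_+$, which has degree $H_8-H_9-x$. Then $Y_2=\FF_1$, and its fibers have degree $H_8+2x$. We put $x=-\frac12H_8$.
\item For $\alpha=7$ we continue from the previous case. We flop the new end $e_+$, of degree $H_7-\frac12H_8$, into $Y_2$, and flop the strict transform of the fiber through the center back to $Y_1$. The center lies on the negative section, so now $Y_2=\FF_2$, with fibers of degree $0$. The neighbor of the new end has degree $H_6$.
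\end{itemize}
The resulting degrees are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
\alpha&e_+&D_{12}\\\hline
9&H_8-\frac23H_9&0\\
8&H_7-\frac12H_8&2H_9-3H_8\\
7&\frac12H_8-H_7&2(H_7-2H_8+H_9).
\end{array}
\]
Independently, we choose $y$ and modify along $D_{13}$ according to $\beta$, using the symmetry $k\mapsto18-k$. These flops do not affect $E_i$ and $G_i$. The restrictions of $N$ to $Y_2$ and $Y_3$ are zero or multiples of a ruling.

Let $L\in\K'$ be general. By \eqref{eq H} and Lemma~\ref{lem nef}, $N$ is nef if and only if it is non-negative on $e_\pm,D_{12},D_{13}$ and $\omega\leq0$. By Lemma~\ref{lem types}, the conditions on $e_+$ and $D_{12}$ say that $\alpha$ minimizes $H_k/(k-6)$ on $\{7,8,9\}$. Those on $e_-$ and $D_{13}$ say that $\beta$ minimizes $H_k/(12-k)$ on $\{9,10,11\}$. When they hold, we have
\[
x=\max\left(-\tfrac12H_8,-\tfrac13H_9\right),\qquad y=\max\left(-\tfrac12H_{10},-\tfrac13H_9\right).
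\]
Since $2H_9<H_8+H_{10}$, the condition $\omega\leq0$ then amounts to
\[
H_9\leq0,\qquad\tfrac13H_9\leq\tfrac14H_{10},\qquad\tfrac13H_9\leq\tfrac14H_8 .
\]
The last two inequalities say that $\alpha$ and $\beta$ are the minima on the whole interval $(6,12)$. So nefness of $N$ implies that $L$ has type $(\alpha,\beta)$. The converse holds too, because $H_\alpha,H_\beta<0$ implies $H_9<0$. We conclude with Lemma~\ref{lem criterion} as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm types}]
By Propositions~\ref{prop P} and~\ref{prop T}, the cones $\sigma_1(\tau)$ are maximal cones of $\Sigma_{Y_1}$. By Lemma~\ref{lem types} they are distinct and cover $\K'\supset\K$. Hence $\K'=\K$, and there are no other maximal cones.
\end{proof}

\section{Counting cones}\label{sec count}

By Theorem~\ref{thm types}, the maximal cones of $\ghks2$ in $\K$ correspond to the triples of types at $-1,0,1$ of general admissible functions. We write $\pat R$, $\pat M$, $\pat S$ for regular, middle and side types.

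If $g$ has a side type at $i$, it drops below $\lambda_i$ at a place where $\Lambda=\lambda_{i-1}$ or $\Lambda=\lambda_{i+1}$. It then has a middle type at $i-1$ or $i+1$, respectively. Up to $S_3$, the possible \emph{patterns} at $(-1,0,1)$ are therefore
\[
\pat{RRR},\quad\pat{MMM},\quad\pat{SMS},\quad\pat{RMS},\quad\pat{MMS},\quad\pat{RMM},\quad\pat{RMR},
\]
where each $\pat S$ refers to the side interval contained in $[0,6]$.

We use the following notation. A middle type at $0$ is written $(\alpha,\beta)$, where $1\leq\alpha\leq\beta\leq5$. Its touching lines are $-xk$ and $y(k-6)$, where now $x$ and $y$ denote positive numbers. We have $x<1$ unless the type at $-1$ is a side type in $(0,3)$, and $y<1$ unless the type at $1$ is a side type in $(3,6)$. A regular type at $-1$ is written $a$, so that $\lambda_{-1}+h$ touches at $a$ and $\lambda_2+h$ touches at $a+18$. The conditions of Lemma~\ref{lem interpolation} for $\lambda_{-1}+h$ and $-xk$, and for $-xk$ and $y(k-6)$, are
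\begin{equation}\label{eq first}
\frac h{1-x}\in\iv{a,\alpha},\qquad\frac{6y}{x+y}\in\iv{\alpha,\beta}.
\end{equation}
The second condition gives $y\geq\alpha x/(6-\alpha)$, and equality can be approached. Under this condition and $x,y<1$, the number $x$ thus ranges over $(0,\xi_\alpha)$, where
\[
\xi_\alpha=\min\left(1,\frac{6-\alpha}\alpha\right).
\]

\begin{lemma}
The patterns $\pat{RRR}$, $\pat{MMM}$ and $\pat{SMS}$ have $1076$, $3375$ and $9$ triples.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem occur}. For $\pat{RRR}$ there are $\binom{20}2=190$ choices of the gaps $n_0=j_1-j_0$, $n_1=j_2-j_1$, $n_2=j_0+18-j_2$. The condition $18<3j_0+2n_0+n_1<36$ leaves five values of $j_0$ if $n_0\equiv n_1\pmod3$, and six otherwise. In the first case all three gaps are congruent, which happens $28+21+15=64$ times. So there are $6\cdot190-64=1076$ triples.

For $\pat{MMM}$ there are $15^3$. For $\pat{SMS}$ the touching lines through $A_0$ and $A_1$ belong to the side types, which thus determine the middle type. This leaves $3^2$ triples.
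\end{proof}

\begin{lemma}
The patterns $\pat{MMS}$ and $\pat{RMS}$ have $195$ and $139$ triples.
\end{lemma}

\begin{proof}
The types at $0$ and $1$ share the touching line through $A_1$. So the type at $1$ is $(\gamma,\beta)$ with $4\leq\gamma\leq\beta\leq5$. As $x<1$, the line $-xk$ passes above $B_0=(3,-3)$. Its slope is therefore smaller than that of the line through $B_0$ touching at $\gamma$, and so $\alpha\leq\gamma$. This leaves $13$ choices of $(\alpha,\gamma,\beta)$, eight with $\gamma=4$ and five with $\gamma=5$. From $-x\gamma\leq g(\gamma)<\gamma-6$ we get
\[
x>x_\gamma:=(6-\gamma)/\gamma .
\]
For each of the $13$ choices, take a small pair of type $(\gamma,\beta)$, and let $-xk$ meet its first line over a point of $\iv{\alpha,\gamma}$ close to $\gamma$. These three lines satisfy the conditions of Lemma~\ref{lem interpolation} among themselves, and $(x,y)$ is as close to $(x_\gamma,1)$ as we like.

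For $\pat{MMS}$, add a small pair of any middle type at $2$, and extend periodically. The new intersections of adjacent lines from different groups lie near $A_2$ and at $A_3$, so all conditions hold. This gives $13\cdot15=195$ triples.

For $\pat{RMS}$, we need $a\leq\alpha$ and $h\leq\alpha(1-x)<\alpha(1-x_\gamma)$. The regular type $k=a+18$ at $2$ satisfies $k\geq7$, so $\lambda_2(k)+h=g(k)>y(k-6)>k-6$. This means $a>-6-h$. Hence
\[
-6-\alpha(1-x_\gamma)<a\leq\alpha .
\]
Conversely, given such an $a$, choose $h/(1-x)\in\iv{a,\alpha}$ close to $\alpha$. Then $y(k-6)$ and $\lambda_2+h$ meet over a point close to $12-\alpha(1-x_\gamma)$, which lies in $(\beta,a+18)$. So all conditions hold. The number of values of $a$ is $\alpha+6+\lceil\alpha(1-x_\gamma)\rceil$. With $x_4=\frac12$ and $x_5=\frac15$, the total is
\[
2\,(8+9+11+12)+(8+10+12+14+15)=139 .\qedhere
\]
\end{proof}

\begin{lemma}
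The pattern $\pat{RMM}$ has $2469$ triples.
\end{lemma}

\begin{proof}
Let $(\alpha',\beta')$ be the type at $1$, with touching lines of slopes $1-x'$ and $1+y'$. The slopes must increase, so $x<1$, $y+x'<1$ and $y'<1$. Besides \eqref{eq first}, the conditions of Lemma~\ref{lem interpolation} are
\[
6+\frac{6y'}{x'+y'}\in\iv{\alpha',\beta'},\qquad12-\frac h{1-y'}\in\iv{\beta',a+18}.
\]
If $-6\leq a\leq0$, they hold for any two small pairs and small $h$. This gives $7\cdot15^2=1575$ triples. The cases $a\geq1$ and $a\leq-7$ are exchanged by $k\mapsto12-k$.

Let $1\leq a\leq\alpha$. Since $a(1-x)\leq h<12-\beta'$, we must have
\[
a(1-\xi_\alpha)<12-\beta'.
\]
This is also sufficient: take $x$ close to $\xi_\alpha$, then $h$ close to $a(1-x)$, and then a small pair at $1$. For $m=1,\dots,5$, the number of types with $12-\beta'\geq m$ is $15,10,6,3,1$. Moreover $1-\xi_\alpha$ equals $0$ for $\alpha\leq3$, $\frac12$ for $\alpha=4$, and $\frac45$ for $\alpha=5$. Summing over $a$ and $\beta$ in these three cases gives
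\[
(5+8+9)\cdot15+2\,(15+10+10+6)+(15+10+6+3+1)=447 .
\]
The total is $1575+2\cdot447=2469$.
\end{proof}

\begin{lemma}\label{lem RMR}
The pattern $\pat{RMR}$ has $1465$ triples. Exactly $27$ of them are fixed by $k\mapsto6-k$.
\end{lemma}

\begin{proof}
Let $\lambda_1+h'$ touch at $b$. We need $a\leq\alpha\leq\beta\leq b\leq a+18$. For given $(\alpha,\beta)$ there are $\binom{20-\beta+\alpha}2$ such pairs $(a,b)$. The number of candidates is therefore
\[
5\cdot190+4\cdot171+3\cdot153+2\cdot136+120=2485 .
\]
The conditions are $0<x,y<1$, $h,h'>0$, \eqref{eq first}, and
\[
6-\frac{h'}{1-y}\in\iv{\beta,b},\qquad z:=12+h'-h\in\iv{b,a+18}.
\]
For each candidate, all conditions but the last define a non-empty, relatively open convex set of $(x,y,h,h')$. Its image under $z$ is an open interval or a point. It can be a point only if $a=\alpha$ and $b=\beta$, and then $b<a+18$. So a candidate fails if and only if
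\[
\sup z\leq b\qquad\text{or}\qquad\inf z\geq a+18,
\]
and these two alternatives exclude each other. They are exchanged by $k\mapsto6-k$. In particular, no symmetric candidate fails. The symmetric ones are given by $1\leq\alpha\leq3$ and $-6\leq a\leq\alpha$, so there are $8+9+10=27$ of them.

We count the failures of the first kind. To maximize $z$, let $h'$ tend to $(6-\beta)(1-y)$, let $h$ tend to $a^+(1-x)$, and let $y$ tend to $\alpha x/(6-\alpha)$. What remains is linear in $x\in(0,\xi_\alpha)$, and we find
\[
\sup z=18-\beta-a^++\delta,\qquad
\delta=\frac{\bigl(a^+(6-\alpha)-\alpha(6-\beta)\bigr)^+}{\max(\alpha,6-\alpha)} .
\]
Note that $\sup z\geq8>\beta$. For given $(a,\alpha,\beta)$, the number of integers $b$ with $\sup z\leq b\leq a+18$ is $(a+a^++\beta+1-\lceil\delta\rceil)^+$.

For $a\leq0$ we have $\delta=0$, and the contribution is $\sum_{\beta=1}^5\beta\binom{\beta+2}2=210$. For $a\geq1$ there are $35$ triples $a\leq\alpha\leq\beta$. On them $a$ has mean $2$ and $\beta$ has mean $4$, so $\sum(2a+\beta+1)=315$. We have $\lceil\delta\rceil=2$ for $(a,\alpha,\beta)=(2,2,5)$ and $(3,3,5)$. We have $\lceil\delta\rceil=1$ for the four triples $(1,1,\beta)$ with $\beta\geq2$ and for
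\[
(1,2,5),\ (2,2,3),\ (2,2,4),\ (2,3,5),\ (3,3,4),\ (3,4,5),\ (4,4,5).
\]
Otherwise $\delta=0$. So there are $210+315-15=510$ failures of each kind, and $2485-2\cdot510=1465$ triples remain.
\end{proof}

\begin{theorem}\label{thm count}
The fan $\ghks2$ has $18284$ maximal cones in $\K$, and they form $3104$ orbits under $S_3$.
\end{theorem}

\begin{proof}
It remains to count the triples fixed by the symmetries of each pattern. A rotation fixes $15$ triples of pattern $\pat{MMM}$. It fixes five of pattern $\pat{RRR}$, namely $j_i=j_0+6i$ with $1\leq j_0\leq5$.

The reflection $k\mapsto6-k$ fixes ten triples of pattern $\pat{RRR}$, namely $(3,j_1,24-j_1)$ with $3\leq j_1\leq12$. It fixes $3\cdot15$ of pattern $\pat{MMM}$, three of pattern $\pat{SMS}$, and $27$ of pattern $\pat{RMR}$. For $\pat{RMM}$, the reflection $k\mapsto12-k$ fixes the $15$ triples with $a=-3$ whose middle types are mirror images. The patterns $\pat{RMS}$ and $\pat{MMS}$ have no symmetry. Burnside's formula now gives the last column of the following table.
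\[
\begin{array}{c|rrr|r}
\text{pattern}&\text{triples}&\text{translates}&\text{cones}&\text{orbits}\\\hline
\pat{RRR}&1076&1&1076&186\\
\pat{MMM}&3375&1&3375&590\\
\pat{SMS}&9&3&27&6\\
\pat{RMS}&139&6&834&139\\
\pat{MMS}&195&6&1170&195\\
\pat{RMM}&2469&3&7407&1242\\
\pat{RMR}&1465&3&4395&746\\\hline
\text{total}&&&18284&3104
\end{array}
\]
Here the third column is the number of $S_3$-translates of the pattern.
\end{proof}

\begin{corollary}\label{cor projective}
The compactification $\Fghks2$ is projective.
\end{corollary}

\begin{proof}
By Tai's criterion \cite[Chapter~IV, \S2]{AMRT}, it suffices to find a $\Gbar_2$-invariant, rational, concave, piecewise linear function on $C^\rc$ which is positive away from $0$ and whose maximal domains of linearity are the maximal cones.

Let $\Phi'$ be the minimum of the forms $H_k$ for $1\leq k\leq17$ and $6H_k/(k-p)$ for $k$ in one of the three intervals $(p,q)$. Define $\Phi''$ in the same way with $6H_k/(q-k)$. The concave function $\Phi'+\Phi''$ equals $2H_j$ on $\sigma_1(j)$, and it equals $6H_\alpha/(\alpha-p)+6H_\beta/(q-\beta)$ on $\sigma_1(\alpha,\beta)$. These $38$ linear forms are distinct. Hence the sum $\Phi$ of the three rotations of $\Phi'+\Phi''$ is $S_3$-invariant and concave on $\K$, with the required domains of linearity.

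Let $\rho$ be an $S_3$-invariant ample class, and extend $\Phi(L)+c\,\rho\cdot L$ from $\K$ to $C^\rc$ by $W$-invariance. The second summand is positive on $\K\setminus\{0\}$ and bends concavely across each facet of $\K$. As $\K$ contains only finitely many cones, the sum has all the required properties for a large integer $c$.
\end{proof}

\begin{remark}\label{rem comparison}
The difference from \cite[Theorem~1.3]{HLL} has two sources.
\begin{enumerate}
\item By \cite[Proposition~6.26]{HLL} the three subdivisions $\Sigma_{Y_i}$ would coincide. The proof given there shows that automorphisms of $\sY$ carry them to one another, but these automorphisms act non-trivially on $M$. The subdivisions are in fact different. For example, by Lemma~\ref{lem occur} the regular types $(j_0,j_1,j_2)=(3,9,15)$ and $(0,9,18)$ both occur, so $\Sigma_{Y_2}$ subdivides $\sigma_1(9)$.
\item A single $\Sigma_Y$ has $29$ maximal cones of class $\mathscr P$ and $9$ of class $\mathscr T$, against $27$ and $4$ in \cite[Corollary~10.6]{HLL}. The types $(5,5)$ and $(7,7)$ come from two different models with a component $\PP^2$. Both appear in the proof of \cite[Proposition~8.14]{HLL}, but only one is counted in \cite[Theorem~10.5]{HLL}. In class $\mathscr T$, each contracted component is one of $\PP^2$, $\FF_1$, $\FF_2$. The last two have double curves of the same square and are not distinguished in \cite[Proposition~10.3]{HLL}.
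\end{enumerate}
The stabilizer $\Z/2$ of $Y_1$ fixes the four types $9$, $(9,9)$, $(8,10)$ and $(7,11)$. It therefore has $21$ orbits on the $38$ maximal cones of $\Sigma_{Y_1}$. This is the number which corresponds to the $17$ orbits counted in \cite{HLL}.
\end{remark}

\end{document}
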